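\documentclass[pra,onecolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{bm,amsmath,amssymb,hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The sharp threshold for spin entanglement in ideal quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermi degeneracy entangles the spins of an ideal gas, and the variances of the collective spin witness this entanglement below a temperature that drops with spin imbalance. In this work we go beyond witnesses, and determine the entanglement of the full state of $N$ spins $1/2$. The spin state of an ideal Bose gas is always separable. For ideal Fermi gases in free space and in a parabolic trap we prove that there is a sharp threshold $T_s$, which is the same at every spin imbalance short of full polarization. Above $T_s$ the spin state coincides with a separable one up to a relative error that vanishes as $N\to\infty$. Below $T_s$ its projective distance from the separable states is extensive, and we obtain its density in closed form. We also find the exact line in the temperature--polarization plane at which the weight of the best separable approximation jumps from zero to one. This line is missed by the variance criterion. It is given by an optimal criterion based on the magnetization curve, which requires no measurement of spin noise.
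\end{abstract}
\maketitle

\section{Introduction: spin entanglement beyond witnesses}

Exchange statistics correlates the spins of identical particles even when they do not interact. Two fermions in the same motional state must form a singlet, and a degenerate Fermi gas contains many such pairs. Among the notions of entanglement available for identical particles \cite{Benatti}, the one that captures this effect is \emph{spin entanglement}: one traces out the motion, and asks whether the state of the spins is a mixture of product states. Early works posed this question for two or three fermions \cite{Vedral,OhKim,Vertesi}, and pair entanglement in polarized ensembles was bounded in Ref.~\cite{Thekkadath}. For the gas as a whole the standard tools are inequalities on the variances of the collective spin \cite{Toth2004,Wiesniak,Toth2009}, and spin-noise measurements have been used to detect entanglement in ultracold fermions \cite{Meineke}.

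Zouari Ahmed, Meftah and Roscilde \cite{ZMR} applied these inequalities to ideal $S=1/2$ gases. They found no violation for bosons, and left open whether finer criteria would succeed. For fermions they found a violation in the degenerate regime, over a temperature range that shrinks as the gas is polarized. A witness, however, is silent wherever it is not violated, even if it is optimal among those built on second moments \cite{Toth2009,MatheXY}. Converse statements require separable decompositions, which are much harder to obtain. They are known for local Hamiltonians at sufficiently high temperature \cite{Bakshi}. They have also been found numerically for fully connected models of about ten spins, where the variance criteria often capture the temperature at which entanglement disappears \cite{Mathe}.

In this work we supply the converse for ideal quantum gases, together with the exact amount of entanglement in the thermodynamic limit. We first derive an optimal lower bound on the magnetization curve of separable states (Sec.~\ref{s.criterion}), and show that ideal Bose gases have no spin entanglement (Sec.~\ref{s.bose}). We then turn to Fermi gases (Sec.~\ref{s.fermi}). Our main result, Eqs.~\eqref{e.main1}--\eqref{e.main3}, expresses two entanglement measures of the Fermi gas through the area between its magnetization curve and the separable bound. The proof is completed by an explicit construction of separable states (Sec.~\ref{s.construction}), with two technical steps given in the appendices.

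\section{The spin state of an ideal quantum gas}

We consider $N$ particles of spin $1/2$ in the canonical ensemble, with Hamiltonian
\begin{equation}
{\cal H}=\sum_{\alpha\sigma}\epsilon_\alpha\, a^\dagger_{\alpha\sigma}a_{\alpha\sigma}-HJ^z ,
\end{equation}
where $\bm J$ is the collective spin. There are infinitely many motional levels $\epsilon_\alpha\geq0$, with summable Boltzmann factors $x_\alpha=e^{-\beta\epsilon_\alpha}$. We set $h=\beta H/2\geq0$.

Tracing out the motion in first quantization leaves a state $\rho(h)$ of $N$ qubits, which determines the outcome of any measurement made on the spins alone. Since $J^z$ is conserved, $\rho(h)$ is related to the zero-field state $\rho=\rho(0)$ by
\begin{equation}
\rho(h)=\frac{e^{hJ^z}\rho\, e^{hJ^z}}{Z_\rho(h)},\qquad Z_\rho(h)=\Tr\big(\rho\, e^{2hJ^z}\big).
\label{e.filter}
\end{equation}
The polarization is $P_\rho(h)=2\langle J^z\rangle/N=N^{-1}\partial_h\ln Z_\rho$. We use the same notation for other positive operators in place of $\rho$.

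The operator $e^{hJ^z}$ is an invertible product of single-spin operators. Therefore $\rho(h)$ is separable either for all $h$ or for none, as was noticed for XXZ magnets in Refs.~\cite{Canosa,Rios}. Throughout, ``separable'' means fully separable.

The state $\rho$ commutes with permutations and with global rotations. By Schur--Weyl duality it has the form
\begin{equation}
\rho=\sum_J w_J\,\Pi_J ,\qquad d_Jw_J=p_J-p_{J+1}.
\label{e.wJ}
\end{equation}
Here $\Pi_J$ projects on total spin $J$, $d_J$ is the number of spin-$J$ multiplets, and $p_M$ is the probability that $J^z=M$. The $p_M$ are the coefficients of $Z_\rho$, so a state with these symmetries is determined by the function $Z_\rho(h)$.

\section{Entanglement criteria from the magnetization curve}
\label{s.criterion}

All separable states of $N$ qubits satisfy \cite{Toth2004,Wiesniak,Toth2009}
\begin{equation}
\xi_s^2=\frac2N\sum_{\mu=x,y,z}{\rm Var}(J^\mu)\geq1 .
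\label{e.var}
\end{equation}
This is the inequality whose violation was mapped out in Ref.~\cite{ZMR}. It becomes stronger when it is imposed at all fields at once.

Let $\omega$ be separable and rotationally invariant. In the separable state $\omega(h)$ we have ${\rm Var}(J^z)=NP_\omega'/4$ and $\langle J^+J^-\rangle=e^{2h}\langle J^-J^+\rangle$. The latter relation and $[J^+,J^-]=2J^z$ give ${\rm Var}(J^x)+{\rm Var}(J^y)=\langle J^z\rangle\coth h$. Hence
\begin{equation}
\xi_s^2=\tfrac12P_\omega'+P_\omega\coth h ,
\label{e.xi}
\end{equation}
and Eq.~\eqref{e.var} reads $(P_\omega\sinh^2h)'\geq2\sinh^2h$. Integrating from zero field we obtain
\begin{equation}
P_\omega(h)\;\geq\;P_s(h)\equiv\coth h-\frac{h}{\sinh^2h}.
\label{e.Ps}
\end{equation}
Any isotropic spin-$1/2$ system, interacting or not, whose equilibrium polarization falls below $P_s$ is therefore entangled. For $h\to0$ one has $P_s\simeq2h/3$, and one recovers the susceptibility witness of Ref.~\cite{Wiesniak}.

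The curve $P_s$ is the best bound that is independent of $N$. To see this, draw unit vectors $\bm n_1,\dots,\bm n_N$ with probability density proportional to $\prod_{i<j}|\bm n_i-\bm n_j|^2$. This is the spherical ensemble of Coulomb-gas and random-matrix theory \cite{Caillol,Krishnapur}. For $0<r\leq1$ define
\begin{equation}
\tau_r=\mathbb E\,\bigotimes_{i=1}^N\frac{1+r\,\bm n_i\cdot\bm\sigma}{2},
\end{equation}
which is separable, and invariant under rotations and permutations. The density of the $\bm n_i$ is the squared modulus of the Slater determinant of the orbitals $\cos^{k-1}(\vartheta/2)\sin^{N-k}(\vartheta/2)e^{ik\phi}$, $k=1,\dots,N$. In these orbitals $\cos\vartheta$ is diagonal, with expectation value $(2k-N-1)/(N+1)$. The average of a product of one-body functions is the determinant of the one-body matrix, so that
\begin{equation}
Z_{\tau_r}(h)=\prod_{k=1}^N\Big(\cosh h+r\,\frac{2k-N-1}{N+1}\sinh h\Big).
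\label{e.Ztau}
\end{equation}
For $r=1$ this gives $N^{-1}\ln Z_{\tau_1}\to h\coth h-1$, whose derivative is $P_s$.

We quantify entanglement with two measures, in which $\omega$ runs over unnormalized separable operators:
\begin{equation}
E(\rho)=\inf\{t:\ \omega\leq\rho\leq e^{t}\omega\},\qquad
W(\rho)=\max\{\Tr\omega:\ \omega\leq\rho\}.
\end{equation}
The first is the Hilbert projective distance from the separable states, i.e.\ the logarithm of the projective robustness of Ref.~\cite{Regula}. It vanishes only on separable states, and it cannot be increased by local operations, even with post-selection. By Eq.~\eqref{e.filter}, $E(\rho(h))$ does not depend on $h$. The second is the weight of the best separable approximation \cite{LS}. It equals one only on separable states, and it obeys $W\geq e^{-E}$.

A violation of Eq.~\eqref{e.Ps} bounds both measures. For any $N$ and any $h_1\geq h$,
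\begin{equation}
E(\rho)\geq N\int_0^{h_1}(P_s-P_\rho)\,dh',\qquad
W(\rho(h))\leq(N+1)\exp\Big[-N\int_h^{h_1}(P_s-P_\rho)\,dh'\Big].
\label{e.bounds}
\end{equation}
Indeed, let $\omega\leq\rho$ be separable, and let $\bar\omega\leq\rho$ be its average over rotations. Equation~\eqref{e.Ps} gives
\begin{equation}
Z_{\bar\omega}(h)\,e^{N\int_h^{h_1}P_s}\leq Z_{\bar\omega}(h_1)\leq Z_\rho(h_1)=Z_\rho(h)\,e^{N\int_h^{h_1}P_\rho}.
\end{equation}
If also $\rho\leq e^t\omega$, then $Z_{\bar\omega}(0)\geq e^{-t}$, which proves the first bound. For the second, note that $W(\rho(h))$ is the maximum of $Z_\omega(h)/Z_\rho(h)$ over separable $\omega\leq\rho$. Moreover $Z_\omega\leq(N+1)Z_{\bar\omega}$, because in the spin-$J$ sector $e^{2hJ^z}$ is at most $e^{2hJ}$, while its rotational average is at least $e^{2hJ}/(N+1)$.

\section{Ideal Bose gas and absence of spin entanglement}
\label{s.bose}

For bosons $Z_\rho(h)$ is proportional to the coefficient of $z^N$ in $\prod_{\alpha,\pm}(1-zx_\alpha e^{\pm h})^{-1}$. Let $|\chi_\alpha\rangle\in\mathbb C^2$ be independent standard complex Gaussian vectors, and let $A=\sum_\alpha x_\alpha|\chi_\alpha\rangle\langle\chi_\alpha|\geq0$. For small $z$ the product equals $\mathbb E\exp[z\Tr(Ae^{h\sigma^z})]$. The operator $\mathbb E\,A^{\otimes N}$ thus has the same symmetries as $\rho$ and, up to normalization, the same function $Z$. Consequently
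\begin{equation}
\rho\propto\mathbb E\,A^{\otimes N}.
\end{equation}
The spin state is separable for every $N$, temperature, field and trapping potential, so no criterion can detect spin entanglement in an ideal Bose gas. This answers the question left open in Ref.~\cite{ZMR}. The argument is the fixed-$N$ form of the coherent-state representation of thermal bosons \cite{Glauber}, whose relation to particle separability is discussed in Ref.~\cite{Morris}.

\section{The entanglement threshold of ideal Fermi gases}
\label{s.fermi}

\subsection{Decomposition into pairs}

For fermions $Z_\rho(h)\propto F(e^h,e^{-h})$, where $F(a,b)=e_N(ax_1,bx_1,ax_2,bx_2,\dots)$ and $e_N$ is the elementary symmetric polynomial. By the Gauss--Lucas theorem applied to the derivatives of $\prod_j(t+t_j)$, $e_N$ cannot vanish when finitely many arguments $t_j$ all lie strictly on one side of a line through the origin. The zeros of $F(a,1)$ are therefore real and negative, and Hurwitz's theorem extends this to infinitely many levels. Since $F(a,b)=F(b,a)$,
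\begin{equation}
Z_\rho(h)=\prod_{i=1}^N\frac{\cosh(h+y_i)}{\cosh y_i},
\label{e.paired}
\end{equation}
where the real numbers $y_i$ come in pairs $\pm y$, with one additional $y=0$ if $N$ is odd. We call \emph{paired} any state of the form \eqref{e.wJ} that obeys Eq.~\eqref{e.paired}. By Eq.~\eqref{e.Ztau}, $\tau_r$ is paired as well.

Each pair contributes a factor $c+(1-c)\cosh^2h$, with $c=\tanh^2y$. This is the function $Z$ of a Werner state, which is a singlet with probability $c$ and maximally mixed otherwise. Since $Z$ determines the state, $\rho$ is exactly the permutation average of a product of Werner states. This extends to all temperatures the known pair decomposition of the permutation-invariant singlet \cite{Urizar}. In particular the spin state has entanglement depth at most two; the larger depth estimated in Ref.~\cite{ZMR} involves the motional degrees of freedom.

We shall need a bound on the $y_i$. Let $0<z<1$ and $R>1$. Then
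\begin{equation}
\sum_\alpha\Big(\frac{Rzx_\alpha}{1+Rzx_\alpha}-\frac{zx_\alpha}{1-zx_\alpha}\Big)\geq N
\quad\Longrightarrow\quad e^{2|y_i|}<R\ \text{ for all }i .
\label{e.roots}
\end{equation}
To prove this, we show that $e_k\geq e_{k-1}\geq\dots\geq e_0=1$ for any absolutely summable sequence $t_j>-1$ with $\sum_jt_j/(1+t_j)\geq k$. For positive $t_j$ this is Darroch's rule \cite{Darroch}, and its use here is in the spirit of the barrier method \cite{MSS}. Let a superscript $(j)$ denote the omission of $t_j$, and set $e_{-1}=0$. From $ke_k=\sum_jt_je_{k-1}^{(j)}$ and $e_{k-1}=e_{k-1}^{(j)}+t_je_{k-2}^{(j)}$ we get
\begin{equation}
k\,e_k-e_{k-1}\sum_j\frac{t_j}{1+t_j}=\sum_j\frac{t_j^2}{1+t_j}\big(e^{(j)}_{k-1}-e^{(j)}_{k-2}\big).
\end{equation}
Omitting one $t_j$ lowers $\sum_jt_j/(1+t_j)$ by less than one. By induction on $k$ the right-hand side is then nonnegative, and the claim follows. Under the hypothesis of Eq.~\eqref{e.roots} it gives $F(R'z,-z)>0$ for all $R'\geq R$, as required.

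A Werner state is separable for $c\leq1/3$ \cite{Werner}, i.e.\ for $e^{2|y|}\leq2+\sqrt3$. Hence the spin state is \emph{exactly} separable, at every field, whenever the hypothesis of Eq.~\eqref{e.roots} holds with $R=2+\sqrt3$.

\subsection{Thermodynamic limit}

We now let $N\to\infty$ at fixed $T/T_F>0$, where $T_F$ is the Fermi temperature of the unpolarized gas. We take a density of states proportional to $\epsilon^{\gamma-1}$, with $1\leq\gamma\leq3$. Precisely, for continuous functions $g(\epsilon)=O(e^{-\epsilon})$,
\begin{equation}
\frac2N\sum_\alpha g(\beta\epsilon_\alpha)\to\frac{1}{n\,\Gamma(\gamma)}\int_0^\infty g(\epsilon)\,\epsilon^{\gamma-1}d\epsilon,
\qquad n=\frac{(T_F/T)^\gamma}{\Gamma(\gamma+1)} .
\end{equation}
This covers boxes in $d=2,3$ dimensions ($\gamma=d/2$) and parabolic traps in $d=1,2,3$ ($\gamma=d$).

Let $f_\gamma(\nu)=-{\rm Li}_\gamma(-e^\nu)$ be the Fermi integral at $\nu=\beta\mu$, so that $f_\gamma'=f_{\gamma-1}$, and let $\nu(n)$ be its inverse. By the equivalence of ensembles, $P_\rho(h)$ converges to the usual magnetization curve $P(h)$, given by
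\begin{equation}
2h=\nu\big(n(1+P)\big)-\nu\big(n(1-P)\big).
\label{e.eos}
\end{equation}
Its initial slope $f_{\gamma-1}/f_\gamma$ increases from $0$ to $1$ with the temperature (Appendix~\ref{a.crossing}). We define $T_s$ as the temperature at which this slope equals that of $P_s$:
\begin{equation}
f_\gamma(\nu_s)=\tfrac32f_{\gamma-1}(\nu_s),\qquad T_s=T_F\,[\Gamma(\gamma+1)f_\gamma(\nu_s)]^{-1/\gamma}.
\label{e.Ts}
\end{equation}

Our main result consists of the following three statements, which we prove in Sec.~\ref{s.construction}.
\begin{itemize}
\item[(i)] For $T>T_s$, uniformly in the field,
\begin{equation}
\lim_{N\to\infty}E(\rho(h))=0,\qquad\text{and hence}\quad W(\rho(h))\to1 .
\label{e.main1}
\end{equation}
\item[(ii)] For $T<T_s$ the curves $P$ and $P_s$ cross at a single field $h_*>0$, with $P<P_s$ for $0<h<h_*$. At every field $h$,
\begin{equation}
\lim_{N\to\infty}\frac{E(\rho(h))}{N}={\cal E}\equiv\int_0^{h_*}(P_s-P)\,dh'>0 .
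\label{e.main2}
\end{equation}
\item[(iii)] For $T<T_s$ the separable weight jumps at $h_*$:
\begin{equation}
\lim_{N\to\infty}\frac{-\ln W(\rho(h))}{N}=\int_h^{h_*}(P_s-P)\,dh'\quad(h<h_*),\qquad
\lim_{N\to\infty}W(\rho(h))=1\quad(h>h_*).
\label{e.main3}
\end{equation}
\end{itemize}

Statement (i) concerns $E$ itself, and not $E/N$. It means that a separable state reproduces the probability of every outcome of every spin measurement, however rare, within a factor $1+o(1)$. Statement (ii) shows that polarizing the gas does not lower the threshold. Statement (iii) describes what polarization does instead: beyond $P_*=P(h_*)$ the entanglement survives, but it is confined to a component of vanishing weight.

The variance criterion \eqref{e.var} stops short of the line $P=P_*(T)$. For $h\geq h_*$ the gas reaches a given polarization at a field no larger than $P_s$ does, and with a larger slope (Sec.~\ref{s.construction}). Equation~\eqref{e.xi} then gives $\xi_s^2>1$ on the line itself. Just below $T_s$ one has $P-P_s\simeq-ah+bh^3$, with $a\propto T_s-T$ and $b>0$ (Appendix~\ref{a.crossing}). Therefore
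\begin{equation}
P_*\propto(T_s-T)^{1/2},\qquad{\cal E}\propto(T_s-T)^2 ,
\end{equation}
while $\xi_s^2-1\simeq(5bh^2-3a)/2$ is negative only for $P<\sqrt{3/5}\,P_*$. The number fluctuations of the grand-canonical ensemble used in Ref.~\cite{ZMR} can only increase $\xi_s^2$. The jump of $W$ from zero to one is unchanged in that ensemble, because $W$ is then the average of the weights of the fixed-$N$ sectors, and $N/\langle N\rangle\to1$ in probability.

\subsection{Free space}

For a three-dimensional box, $\gamma=3/2$. Equation~\eqref{e.Ts} gives $\nu_s\approx0.90$ and $f_{3/2}(\nu_s)\approx1.47$, so that
\begin{equation}
T_s\approx0.64\,T_F .
\end{equation}
(The decimal values here and below follow from a few terms of the standard series for $f_\gamma$; the proofs of (i)--(iii) do not use them.) This is the point $k_BT/\mu\approx1.12$ at which the witness of Ref.~\cite{ZMR} ceases to detect the unpolarized gas. By (i) and (ii) it is the threshold of the state itself, at every polarization $P<1$.

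With $z=1/2$, Eq.~\eqref{e.roots} gives exact separability at large $N$ for $2n<f_{3/2}(\ln(1+\sqrt3/2))-{\rm Li}_{3/2}(1/2)\approx0.596$. This includes all $T\geq1.9\,T_F$.

\subsection{Parabolic trap}

For a three-dimensional trap, $\gamma=3$. One finds $\nu_s\approx2.74$ and $f_3(\nu_s)\approx8.0$, so that
\begin{equation}
T_s\approx0.275\,T_F .
\end{equation}
The corresponding $k_BT/\mu\approx0.365$ is close to the value $0.368$ found in Ref.~\cite{ZMR} for a finite trap. With $z$ close to $1$, Eq.~\eqref{e.roots} gives exact separability at large $N$ for $2n<f_3(\ln(2+\sqrt3))-\zeta(3)\approx1.60$. This includes all $T\geq0.6\,T_F$.

\section{Structure of the closest separable states}
\label{s.construction}

We now prove (i)--(iii). The bounds \eqref{e.bounds} provide one direction. For the other we apply a random local filter to $\tau_r$, chosen so as to reproduce the eigenvalues $w_J$ of the Fermi gas.

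\subsection{Eigenvalues and excess field}

Let $h(m)$ be the field at which a magnetization curve reaches the polarization $m$. We call $\theta(m)=h(m)-\artanh m$ the \emph{excess field}; it vanishes for independent spins.

Consider paired states with all $|y_i|\leq Y$, for a fixed $Y$. Appendix~\ref{a.eigen} shows that $\theta$ extends to an odd function on an interval $|m|\leq1+\varepsilon$, with $\varepsilon>0$ and bounds on all derivatives depending only on $Y$. It also shows that, uniformly in $J$,
\begin{equation}
w_J=[1+o(1)]\,2^{-N}C(m)\exp\Big[-N\int_0^m\theta\Big],\qquad m=\frac{2J+1}{N},
\label{e.asym}
\end{equation}
where $C(m)=(\cosh\theta+m^{-1}\sinh\theta)\sqrt{1+(1-m^2)\theta'}$ is smooth, even and bounded away from zero.

This applies to the Fermi gas, by Eq.~\eqref{e.roots} with $z=1/2$ and $R$ large but independent of $N$. It also applies to $\tau_r$ for $r<1$. We write $\theta_N,C_N$ for the gas and $\theta_{r,N},C_{r,N}$ for $\tau_r$. The magnetization curves converge as $N\to\infty$, and the derivatives of the excess fields are uniformly bounded. Hence $\theta_N$ and $\theta_{r,N}$ converge with all their derivatives, uniformly on $[-1,1]$. From now on $\theta$ and $\theta_r$ denote the limits, and $\theta_s$ denotes the excess field of $P_s$.

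\subsection{Comparison of the magnetization curves}

Let $\Delta=\theta_s-\theta$. By Eq.~\eqref{e.Ts}, $\Delta'(0)$ has the sign of $T-T_s$. Appendix~\ref{a.crossing} shows that $\Delta''>0$ at any zero of $\Delta'$ in $(0,1)$. Moreover $\Delta\to\infty$ as $m\to1$, since $1-P_s\sim4he^{-2h}$ and $\theta$ is bounded. Thus $\Delta'>0$ on $[0,1)$ if $T>T_s$. If $T<T_s$, there is a single zero $P_*\in(0,1)$, with $\Delta<0$ on $(0,P_*)$ and $\Delta'>0$ on $[P_*,1)$. This is the single crossing claimed in (ii), and the area between the curves is ${\cal E}=-\int_0^{P_*}\Delta$.

We need the same shape for $\Delta_r=\theta_r-\theta$, up to and including $m=1$. As $r\to1$, $\theta_r\to\theta_s$ and $\theta_r'\to\theta_s'$ uniformly on compact subsets of $[0,1)$. Since $\theta'$ is bounded, it remains to check that $\theta_r'(m)\to\infty$ as $(r,m)\to(1,1)$.

Let $u$ be uniform on $[-r,r]$, and let $q=(1-u)/[1+u+e^{-2h}(1-u)]$. Equation~\eqref{e.Ztau} gives $1-m=2e^{-2h}\langle q\rangle$ and $dm/dh=1-m^2-4e^{-4h}\,{\rm Var}(q)$. Therefore $\theta_r'\geq{\rm Var}(q)/(4\langle q\rangle^2)$. In the limit considered $h\to\infty$, because $m\leq\tanh h$, and $\langle q\rangle\to\infty$ by Fatou's lemma. For any $\delta>0$ we have $q\leq2/\delta$ outside an event of probability at most $\delta$, so that $\langle q\rangle\leq2/\delta+\sqrt{\delta\langle q^2\rangle}$. Hence $\langle q^2\rangle/\langle q\rangle^2\to\infty$, as needed.

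We can now fix $r$ close to $1$ and define a smooth odd function $\tilde\Delta$ with $\tilde\Delta'>0$ on $[-1,1]$.
\begin{itemize}
\item For $T>T_s$ we have $\Delta_r'>0$ on $[0,1]$, and we set $\tilde\Delta=\Delta_r$.
\item For $T<T_s$, $\Delta_r$ has a zero $m_r$ with $\Delta_r<0$ on $(0,m_r)$ and $\Delta_r'>0$ on $[m_r,1]$, and $m_r\to P_*$ as $r\to1$. Given $m_1\in(m_r,1)$, we choose $\tilde\Delta\geq\Delta_r$ on $[0,m_1]$ and $\tilde\Delta=\Delta_r$ on $[m_1,1]$. This is done by taking $\tilde\Delta'$ slightly below $\Delta_r'$ on $[m_r,m_1)$ and spreading the deficit over $[0,m_r]$.
\end{itemize}
We set $D(m)=\int_{|m|}^1(\tilde\Delta-\Delta_r)$, and $D=0$ for $|m|>1$. This function is smooth and even, with $0\leq D\leq D(0)$. It vanishes identically in the first case, and for $|m|\geq m_1$ in the second.

\subsection{Random filtering}

The average of $e^{\delta\,\bm n\cdot\bm J}\,\tau_r\,e^{\delta\,\bm n\cdot\bm J}$ over the unit vector $\bm n$ is separable. Its eigenvalues are those of $\tau_r$, multiplied by
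\begin{equation}
\frac{\sinh[(2J+1)\delta]}{(2J+1)\sinh\delta}=\frac{1}{2\sinh\delta}\int_{-\delta}^{\delta}e^{Nm\delta'}d\delta' .
\end{equation}
By mixing different $\delta$, we may thus multiply the eigenvalues by $\int K(\delta)e^{Nm\delta}d\delta$ without losing separability. Here $K\geq0$ is any bounded even function of compact support that does not increase with $|\delta|$.

The multiplier we want is $e^{N\Psi(m)}$, with
\begin{equation}
\Psi(m)=\int_0^m(\theta_{r,N}-\theta_N)-D(m)+\frac1N\ln\frac{C_N(m)}{C_{r,N}(m)} .
\end{equation}
The function $\Psi$ is even, its derivatives are bounded uniformly in $N$, and $\Psi''\to\tilde\Delta'$ uniformly on $[-1,1]$. After reducing $\varepsilon$, $\Psi''$ is therefore bounded below by a positive constant on $|m|\leq1+\varepsilon$, for large $N$. We define
\begin{equation}
K\big(\Psi'(u)\big)=\sqrt{\frac{N}{2\pi\Psi''(u)}}\;e^{N[\Psi(u)-u\Psi'(u)]},\qquad|u|\leq1+\varepsilon,
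\end{equation}
and $K=0$ elsewhere. The logarithmic derivative of this expression is $-Nu\Psi''-\Psi'''/(2\Psi'')$. Since $\Psi'''$ is odd, it is $O(u)$, so $K$ decreases with $|\delta|$ for large $N$ and is admissible. Furthermore
\begin{equation}
\int K(\delta)e^{Nm\delta}d\delta=\int\sqrt{\frac{N\Psi''(u)}{2\pi}}\;e^{N[\Psi(u)+(m-u)\Psi'(u)]}\,du=[1+o(1)]\,e^{N\Psi(m)}
\end{equation}
uniformly for $|m|\leq1+\varepsilon/2$. The last step is Laplace's method: by Taylor's theorem the bracket in the exponent equals $\Psi(m)-\frac12\Psi''(u')(m-u)^2$, for some $u'$ between $u$ and $m$.

Combining this with Eq.~\eqref{e.asym}, we have constructed a separable operator
\begin{equation}
\omega=\sum_J[1+o(1)]\;e^{-ND(m)}\,w_J\,\Pi_J ,
\label{e.omega}
\end{equation}
where $w_J$ are the eigenvalues of the Fermi gas and the error is uniform in $J$. The three statements follow.

(i) For $T>T_s$ we have $D=0$, and Eq.~\eqref{e.omega} gives $E\to0$.

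(ii) For $T<T_s$ it gives $E\leq ND(0)+o(1)$. Let $r\to1$ and $m_1\to P_*$. Since $0\leq\tilde\Delta\leq\Delta_r(m_1)\to0$ on $[0,m_1]$, we get $D(0)\to{\cal E}$. This matches Eq.~\eqref{e.bounds} with $h_1=h_*$.

(iii) For $h>h_*$ choose $m_1<P(h)$. By Eq.~\eqref{e.paired}, ${\rm Var}(J^z)\leq N/4$ in $\rho(h)$. Since $J\geq J^z$, the sectors with $m\geq m_1$ carry a probability that tends to one, and $D=0$ on them. After a rescaling by $1-o(1)$ we have $\omega\leq\rho$ and $Z_\omega(h)/Z_\rho(h)\to1$, so $W\to1$.

For $h<h_*$, Eq.~\eqref{e.asym} gives $\tau_r\leq e^{N{\cal E}_r+o(N)}\rho$, with ${\cal E}_r=-\int_0^{m_r}\Delta_r$. Hence $W\geq e^{-N{\cal E}_r-o(N)}Z_{\tau_r}(h)/Z_\rho(h)$. As $r\to1$ the decay rate of this bound tends to ${\cal E}-\int_0^h(P_s-P)$, which again matches Eq.~\eqref{e.bounds}. This completes the proof.

\section{Conclusions}

In this work we have determined when the spins of an ideal quantum gas are entangled in the thermodynamic limit, and by how much. Bose gases never are. Fermi gases pass, at a temperature $T_s$ that is independent of polarization, from an extensive projective distance to the separable states to a vanishing one. The singlet witness of Ref.~\cite{ZMR} is thereby shown to locate the threshold exactly at zero polarization, and to miss part of the entangled regime at finite polarization.

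The construction uses only the form \eqref{e.asym} and the shape of $\Delta$. It therefore also applies to the fully connected antiferromagnet ${\cal H}=\bm J^2/N-HJ^z$. There $w_J\propto e^{-N\beta m^2/4}$, so that $\theta=\beta m/2$, and $\Delta'$ is strictly increasing by Eq.~\eqref{e.ths}. Statements (i)--(iii) then hold with $k_BT_s=1$. For this model they give a large-$N$ counterpart of the numerical observations of Ref.~\cite{Mathe}. They also show that, in zero field, the entangled weight $1-W$ tends to one at every temperature below the threshold.

Statement (i) is asymptotic. We have not shown that $E$ is exactly zero at finite $N$ between $T_s$ and the temperatures $1.9\,T_F$ (free space) and $0.6\,T_F$ (trap). We have not estimated the rate of convergence, nor treated the borderline cases $T=T_s$ and $h=h_*$. Larger spins and SU($N$) fermions are also left open.

On the experimental side, Eq.~\eqref{e.Ps} involves only the polarization and $h=(\mu_\uparrow-\mu_\downarrow)/2k_BT$, and it remains valid for any spin-independent interaction. For a gas in equilibrium, a measurement of the spin-imbalanced equation of state can thus certify spin entanglement, and quantify it through Eq.~\eqref{e.bounds}.

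\appendix

\section{Eigenvalues of paired states}
\label{a.eigen}

Here $\theta$ and $h(m)$ refer to a paired state of $N$ spins with $|y_i|\leq Y$. Its polarization is $N^{-1}\sum_i\tanh(h+y_i)$. Setting it equal to $m$ at $h=\artanh m+\theta$ gives
\begin{equation}
\frac1N\sum_i\frac{t_i}{1+mt_i}=0,\qquad t_i=\tanh(\theta+y_i).
\end{equation}
Fix $\varepsilon$ with $(1+\varepsilon)\tanh2Y<1$. For $|m|\leq1+\varepsilon$ the left-hand side has a root $\theta\in[-Y,Y]$, and its $\theta$-derivative is bounded below by a positive constant on that interval. The implicit function theorem gives the stated regularity. Oddness follows from the symmetry of the $y_i$. Each Werner pair is less polarized than two free spins, so $\theta\geq0$ on $[0,1]$. Jensen's inequality gives $dm/dh\leq1-m^2$, so $\theta'\geq0$ there. Hence $C\geq1$ on $[-1,1]$.

To prove Eq.~\eqref{e.asym} we compare with the maximally mixed state, which has all $y_i=0$ and is marked by a superscript $0$. For the moment let $m=2J/N$ and $h=h(m)$. Then
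\begin{equation}
p_J=e^{-N\int_0^mh(m')dm'}\;{\rm Pr}_h(J^z=J),
\end{equation}
where ${\rm Pr}_h$ refers to $\rho(h)$. The case $J=N/2$ is included as the limit $h\to\infty$.

By Eq.~\eqref{e.paired}, the number of down spins in $\rho(h)$ is distributed as a sum of independent Bernoulli variables, with parameters $b_i=1/(1+e^{2h+2y_i})$. Its mean is the integer $k=N/2-J$, and its variance is $V=N/[4h'(m)]\geq k/(1+e^{2Y})$. To establish uniformity in $J$ it suffices to consider sequences along which $k$ diverges or is constant.

If $k\to\infty$, the local limit theorem for Bernoulli sums, whose error is uniform in the $b_i$ \cite{Pitman}, gives ${\rm Pr}_h=[1+o(1)](2\pi V)^{-1/2}$. If $k$ is constant, then $b_i\leq e^{4Y}k/N$. The total-variation distance from the Poisson law is at most $\sum_ib_i^2$ \cite{LeCam}, so ${\rm Pr}_h\to k^ke^{-k}/k!$ independently of the $y_i$, while $(1-m^2)\theta'\to0$. In both cases ${\rm Pr}_h\geq{\rm const}/\sqrt N$, and
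\begin{equation}
p_J/p_J^0=[1+o(1)]\sqrt{1+(1-m^2)\theta'}\;e^{-N\int_0^m\theta}.
\label{e.pJ}
\end{equation}

Next we need the difference $p_J-p_{J+1}$. In the Werner decomposition each pair is either a singlet or two free spins. Let $N_f$ be the number of free spins, and $U$ the number of those that point up. The identity $\binom{N_f}{U}-\binom{N_f}{U+1}=\binom{N_f}{U}\frac{2U-N_f+1}{U+1}$ gives
\begin{equation}
\frac{p_J-p_{J+1}}{p_J}=\mathbb E\Big[\frac{2J+1}{U+1}\;\Big|\;J^z=J\Big].
\end{equation}
The conditional law does not depend on the field, so we evaluate it in $\rho(h)$. There $U$ is a sum of independent bounded variables, one for each pair. We have $\langle U\rangle=\frac12(1+\tanh h)\langle N_f\rangle$, with $\langle N_f\rangle\geq N/\cosh^2Y$ and $\langle N_f\rangle\tanh h=Nm$. By Hoeffding's inequality, any fixed relative deviation of $U$ from its mean has exponentially small probability. This remains true after conditioning on an event of probability at least ${\rm const}/\sqrt N$. Hence
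\begin{equation}
\frac{p_J-p_{J+1}}{p_J}=[1+o(1)]\,\frac{2J+1}{N}\,\frac{1-e^{-2h}}{m},\qquad
\frac{1-e^{-2h}}{m}=\frac{2e^{-\theta}}{1+m}\Big(\cosh\theta+\frac{\sinh\theta}{m}\Big),
\end{equation}
with $m=0$ understood as a limit. Together with Eqs.~\eqref{e.wJ} and \eqref{e.pJ}, this yields $2^Nw_J=[1+o(1)]\,C(m)\,e^{-\theta-N\int_0^m\theta}$. The shift $m\to m+1/N$ absorbs the factor $e^{-\theta}$ and gives Eq.~\eqref{e.asym}.

\section{Single crossing of the magnetization curves}
\label{a.crossing}

We prove that, for $0<m<1$,
\begin{align}
(1-m^2)\,\theta_s''/\theta_s'&>7m/5,\label{e.ths}\\
(1-m^2)\,\theta''/\theta'&<7m/5\qquad\text{wherever }\theta'=\theta_s' .\label{e.thg}
\end{align}
Since $\theta_s'>0$, these imply $\Delta''>0$ at every zero of $\Delta'$.

\subsection{The separable curve}

Let $s=1-m^2$ and $v=2s\,\theta_s'$. The equation $P_s'=2-2P_s\coth h$ is equivalent to $v=m\coth\theta_s-1$. Differentiating it, and then solving in powers of $m$, we find
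\begin{equation}
m\frac{dv}{dm}=\frac{(v+2)(s-v^2)}{2s},\qquad v=1-\frac{3}{10}m^2-\frac{27}{280}m^4+O(m^6).
\label{e.v}
\end{equation}
The sign of the right-hand side at $v=0$ and $v=1$ shows that $0<v<1$ for $0<m<1$.

Equation~\eqref{e.ths} states that $\eta\equiv d\ln v/d\ln s<3/10$. This holds for small $m$, where $\eta=\frac3{10}-\frac{3}{175}m^2+O(m^4)$. By Eq.~\eqref{e.v} it is equivalent to $s>X(v)\equiv v(5v^2+10v-6)/(10-v)$. At a first point of equality we would have $0<5v^2+10v-6<9$, and therefore
\begin{equation}
\frac{d\ln X}{d\ln v}=3+\frac{12-10v}{5v^2+10v-6}+\frac{v}{10-v}>3+\frac{12-10v}{9}+\frac{v}{10-v}\geq\frac{10}{3}.
\end{equation}
The last step holds because the preceding expression decreases on $[0,1]$. With $\eta=3/10$ this gives $d\ln(s/X)/d\ln s<0$. So $s/X$ would be increasing with $m$, and it cannot have reached $1$ from above. This proves Eq.~\eqref{e.ths}.

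\subsection{Inequalities for Fermi integrals}

In this subsection primes on $f$ and $G$ denote $d/d\nu$. For $\gamma>0$ define
\begin{equation}
G=f_\gamma/f_{\gamma-1}-1,\qquad\lambda=1/G'-1/G .
\end{equation}
Let $o=1/(e^{\epsilon-\nu}+1)$, and let $[\,\cdot\,]$ be the average over $\epsilon>0$ with weight $\epsilon^{\gamma-1}o(1-o)$. Then $1+G=[1/(1-o)]=[\epsilon]/\gamma$ and $G=[e^{\nu-\epsilon}]$. Differentiating,
\begin{equation}
G'={\rm Cov}(\epsilon,1-2o)/\gamma=G+{\rm Cov}(e^{\nu-\epsilon},1-2o).
\end{equation}
Since $1-2o$ increases with $\epsilon$, we get $0<G'<G$. Thus $G$ is increasing and $\lambda>0$. We claim that
\begin{equation}
\lambda<1\quad(0<\gamma\leq1),\qquad \tfrac23<\lambda<2\quad(1<\gamma\leq2),\qquad 1<\lambda<\tfrac{10}3\quad(2<\gamma\leq3).
\label{e.lambda}
\end{equation}

Let first $\gamma\leq1$. We have $G'=1-(1+G)(1-2[o])$, so $\lambda<1$ is equivalent to $(1+G)^2(1-2[o])<1$. We may assume $[o]<1/2$. The variable $o$ has a nondecreasing density on an interval $(0,o_{\max})$, with $o_{\max}\leq2[o]$. Its difference from the uniform density on $(0,2[o])$, which has the same mean, has the sign pattern $(-,+,-)$ or vanishes. Convex functions therefore have a larger or equal average under the uniform density. This gives $1+G\leq-\ln(1-2[o])/(2[o])<(1-2[o])^{-1/2}$, where the last step is the inequality between the logarithmic and geometric means.

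For $\gamma>1$, let a tilde denote quantities of index $\gamma-1$, so that $G'=1-(1+G)/(1+\tilde G)<1$. For a constant $\Lambda$ put
\begin{equation}
B_1=1+(\Lambda-1)G,\qquad B_2=2+\Lambda G,\qquad Q=B_1B_2-(\Lambda-2)G=2+\Lambda G(1+B_1).
\end{equation}
At a point where $\lambda=\Lambda$ we have $B_1=(1-G')(1+\Lambda G)>0$. Wherever $B_1>0$, the difference $\lambda-\Lambda$ has the sign of $\Phi(G)-\tilde G$, with $\Phi=GB_2/B_1$ and $d\Phi/dG=Q/B_1^2$. Using $G'=G/(1+\Lambda G)$, the derivative of $\Phi(G)-\tilde G$ at a point where $\lambda=\Lambda$ has the sign of $\tilde\lambda-\lambda^*$, where
\begin{equation}
\lambda^*=\frac{1}{G'\,d\Phi/dG}-\frac1\Phi=\frac{B_1(\Lambda B_1B_2+\Lambda-2)}{QB_2}.
\end{equation}
We need four values of $\Lambda$:
\begin{itemize}
\item For $\Lambda=2/3$ the bracket equals $-4G^2/27$, so $\lambda^*<0$.
\item For $\Lambda=2$, $\lambda^*=1$.
\item For $\Lambda=1$, $\lambda^*=1/(4+2G)<2/3$.
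\item For $\Lambda=10/3$, $Q\leq B_1B_2$ gives $\lambda^*\geq2+(B_2-2)^2/(3B_2^2)>2$.
\end{itemize}
Hence $\lambda$ cannot leave $(\frac23,2)$ while $0<\tilde\lambda<1$, and it cannot leave $(1,\frac{10}3)$ while $\frac23<\tilde\lambda<2$. The fugacity series gives $\lambda\to2[(4/3)^\gamma-1]$ as $\nu\to-\infty$, which lies inside the required interval in each case. This proves Eq.~\eqref{e.lambda}.

Now regard $G$ as a function of $n=f_\gamma$, and let $\varphi(n)=G/n=d\nu/dn-1/n$. Its logarithmic slope is $\kappa-1$, where $\kappa=(1+G)G'/G=(1+G)/(1+\lambda G)$. Equation~\eqref{e.lambda}, supplemented by $G'<1$ when $G\geq3$, gives
\begin{equation}
\begin{aligned}
1<\gamma\leq2:&\qquad\kappa\leq\tfrac43,&&1-\kappa\leq\tfrac14\ \text{ if }G\leq\tfrac12,\\
2<\gamma\leq3:&\qquad\kappa\leq1,&&1-\kappa\leq\tfrac7{16}\ \text{ if }G\leq\tfrac12 .
\end{aligned}
\label{e.kappa}
\end{equation}

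We also need the second derivative. The formula for the third derivative of the inverse function $\nu(n)$ gives the equality in
\begin{equation}
\frac{n^2}{\varphi}\frac{d^2\varphi}{dn^2}=\frac1G\Big[\frac{(1+G)^3(2+\tilde G')}{(1+\tilde G)^2}-2\Big]\leq1.35\qquad\text{if }G\leq\tfrac34 .
\label{e.second}
\end{equation}
To prove the inequality we first bound $\tilde G'$ in terms of $\tilde G$. The result decreases with $\tilde G$, so we then insert a lower bound on $\tilde G$. All decimals below are exact.

For $1<\gamma\leq2$ we have $\tilde G'\leq\tilde G$, and $\lambda<2$ gives $\tilde G\geq2G$. The expression is then at most
\begin{equation}
\frac{2G}{1+2G}\Big(2+\frac{G^2}{1+2G}\Big),
\end{equation}
which increases with $G$ and equals $1.335$ at $G=3/4$.

For $2<\gamma\leq3$ we have $\tilde G'\leq\tilde G/(1+2\tilde G/3)$, and $\lambda<10/3$ gives $\tilde G\geq G(6+10G)/(3+7G)\geq1.6\,G$. Using $1+\frac23(1.6\,G)\geq1+G$, the expression is at most
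\begin{equation}
\frac1G\Big[\frac{2(1+G)^3+1.6\,G(1+G)^2}{(1+1.6\,G)^2}-2\Big]=1.35-\frac{0.15+0.24\,G-0.144\,G^2}{(1+1.6\,G)^2}<1.35 .
\end{equation}
Equations~\eqref{e.kappa} and \eqref{e.second} extend to $\gamma=1$ by continuity.

\subsection{The curve of the Fermi gas}

Let the subscripts $\pm$ denote evaluation at $n(1\pm m)$. Equation~\eqref{e.eos} gives $\theta'=\frac n2(\varphi_++\varphi_-)$. Let $\pi_\pm=\varphi_\pm/(\varphi_++\varphi_-)$. Since $G_-\leq G_+$, we have $\pi_-\leq(1+m)/2$. Differentiating,
\begin{equation}
(1-m^2)\,\theta''/\theta'=\pi_+(1-m)(\kappa_+-1)+\pi_-(1+m)(1-\kappa_-).
\label{e.first}
\end{equation}
At a point where $\theta'=\theta_s'$,
\begin{equation}
(1-m)G_++(1+m)G_-=(1-m)\,G_+\,(1+\varphi_-/\varphi_+)=v<1 ,
\label{e.cross}
\end{equation}
and in particular $G_-<1/2$. We distinguish two cases.

Suppose $m\geq1/4$. By Eq.~\eqref{e.kappa}, the right-hand side of Eq.~\eqref{e.first} is at most $\max\{(1-m)/3,(1+m)/4\}\leq5m/4$ for $\gamma\leq2$. For $\gamma>2$ it is at most $\frac7{32}(1+m)^2\leq\frac{175}{128}m$. Both are smaller than $7m/5$.

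Suppose $m<1/4$. From $\kappa\leq4/3$ we get $\varphi_-/\varphi_+\geq(3/5)^{1/3}>4/5$, and Eq.~\eqref{e.cross} gives $G_+<20/27<3/4$. Thus Eq.~\eqref{e.second} applies at all polarizations $u\in[0,m]$. With $g(u)=(1-u^2)^{-7/10}$ and $u^2<1/16$,
\begin{equation}
\frac{\theta'''}{\theta'}\leq1.35\Big[\frac{\pi_+}{(1+u)^2}+\frac{\pi_-}{(1-u)^2}\Big]\leq\frac{1.35\,(1+3u^2)}{(1-u^2)^2}<\frac{1.4+3.36\,u^2}{(1-u^2)^2}=\frac{g''}{g}.
\label{e.sturm}
\end{equation}
The Wronskian $\theta''g-\theta'g'$ vanishes at $u=0$, and by Eq.~\eqref{e.sturm} it is strictly decreasing. Hence $\theta''/\theta'<g'/g$ at $u=m$, which is Eq.~\eqref{e.thg}.

Finally, at $T=T_s$ we have $\theta'(0)=1/2$. Equations~\eqref{e.v} and \eqref{e.second} then give $\Delta'''(0)\geq0.7-0.675>0$. This is the positivity of the coefficient $b$ used in Sec.~\ref{s.fermi}.

\begin{thebibliography}{99}
\bibitem{Benatti} F. Benatti, R. Floreanini, F. Franchini, and U. Marzolino, Phys. Rep. \textbf{878}, 1 (2020).
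\bibitem{Vedral} V. Vedral, Cent. Eur. J. Phys. \textbf{1}, 289 (2003).
\bibitem{OhKim} S. Oh and J. Kim, Phys. Rev. A \textbf{69}, 054305 (2004).
\bibitem{Vertesi} T. V\'ertesi, \emph{Genuine tripartite entanglement in the non-interacting Fermi gas}, arXiv:quant-ph/0701246.
\bibitem{Thekkadath} G. S. Thekkadath, L. Jiang, and J. H. Thywissen, \emph{Spin correlations and entanglement in partially magnetised ensembles of fermions}, arXiv:1508.03570.
\bibitem{Toth2004} G. T\'oth, Phys. Rev. A \textbf{69}, 052327 (2004).
\bibitem{Wiesniak} M. Wie\'sniak, V. Vedral, and \v{C}. Brukner, New J. Phys. \textbf{7}, 258 (2005).
\bibitem{Toth2009} G. T\'oth, C. Knapp, O. G\"uhne, and H. J. Briegel, Phys. Rev. A \textbf{79}, 042334 (2009).
\bibitem{Meineke} J. Meineke, J.-P. Brantut, D. Stadler, T. M\"uller, H. Moritz, and T. Esslinger, Nat. Phys. \textbf{8}, 454 (2012).
\bibitem{ZMR} F. Zouari Ahmed, M. T. Meftah, and T. Roscilde, \emph{Quantum degeneracy and spin entanglement in ideal quantum gases}, arXiv:2401.15357.
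\bibitem{MatheXY} J. Math\'e, A. Usui, O. G\"uhne, and G. Vitagliano, \emph{Structure-factor witnesses of thermal entanglement: exact optimal covariance criteria for the XY chain}, arXiv:2611.33284.
\bibitem{Bakshi} A. Bakshi, A. Liu, A. Moitra, and E. Tang, \emph{High-temperature Gibbs states are unentangled and efficiently preparable}, arXiv:2403.16850.
\bibitem{Mathe} J. Math\'e, A. Usui, O. G\"uhne, and G. Vitagliano, \emph{Estimating the best separable approximation of non-pure spin-squeezed states}, arXiv:2504.07814.
\bibitem{Canosa} N. Canosa and R. Rossignoli, Phys. Rev. A \textbf{73}, 022347 (2006).
\bibitem{Rios} E. R\'ios, R. Rossignoli, and N. Canosa, \emph{Entanglement and coherence in a spin-$s$ XXZ system under non-uniform fields}, arXiv:1612.02539.
\bibitem{Caillol} J.-M. Caillol, J. Physique Lett. \textbf{42}, L245 (1981).
\bibitem{Krishnapur} M. Krishnapur, Ann. Probab. \textbf{37}, 314 (2009).
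\bibitem{Regula} B. Regula, Phys. Rev. Lett. \textbf{128}, 110505 (2022).
\bibitem{LS} M. Lewenstein and A. Sanpera, Phys. Rev. Lett. \textbf{80}, 2261 (1998).
\bibitem{Glauber} R. J. Glauber, Phys. Rev. \textbf{131}, 2766 (1963).
\bibitem{Morris} B. Morris, B. Yadin, M. Fadel, T. Zibold, P. Treutlein, and G. Adesso, Phys. Rev. X \textbf{10}, 041012 (2020).
\bibitem{Urizar} I. Urizar-Lanz, P. Hyllus, I. L. Egusquiza, M. W. Mitchell, and G. T\'oth, Phys. Rev. A \textbf{88}, 013626 (2013).
\bibitem{Darroch} J. N. Darroch, Ann. Math. Statist. \textbf{35}, 1317 (1964).
\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. of Math. \textbf{182}, 327 (2015).
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{Pitman} J. Pitman, J. Combin. Theory Ser. A \textbf{77}, 279 (1997).
\bibitem{LeCam} L. Le Cam, Pacific J. Math. \textbf{10}, 1181 (1960).
\end{thebibliography}

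\end{document}
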